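\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Fsp}{\mathfrak{sp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Generic Hecke modifications and Fuchsian systems\\
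with trivial monodromy in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the splitting type of the symplectic bundle on $\BP^1$ obtained from the trivial bundle by Hecke modifications along generic flags. It follows that a symplectic Fuchsian system with trivial monodromy and prescribed integral exponents exists exactly when the exponents satisfy the Horn inequalities of type $C$. In that case one explicit determinant is a nonzero tensor invariant.
\end{abstract}

\section{Introduction.}

Let $G$ be a simply-connected semisimple group over $\BC$. A basic problem is to decide when a tensor product of irreducible representations of $G$ contains an invariant. Up to a dilation of the highest weights, the answer is given by the Horn inequalities, which also describe the spectra of Hermitian elements of the Lie algebra with sum zero (\cite{BS}, \cite{Ku}). Kapovich and Millson conjectured that in simply-laced types no dilation is needed when the weights sum to an element of the root lattice (see \cite{KM}). For three factors, this was proved in type $A$ by Knutson and Tao (\cite{KT}), and recently in type $D$ (\cite{O}).

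The other types are often approached by folding. Naito and Sagaki (\cite{NS}) identified the Mirkovi\'c-Vilonen polytopes of types $B$ and $C$ with those of type $A$ fixed by the diagram automorphism. Such polytopes count tensor multiplicities (\cite{A}), and Hong and Shen (\cite{HS}) applied folding to the saturation problem. For $\Sp_{2n}$, Belkale and Kumar (\cite{BK}) showed that dilation by $2$ suffices; see also \cite{Sa}. These results show that some invariant exists, but they do not single one out.

In this paper we prove that a specific invariant of $\Sp_{2n}$ is nonzero, and we compute the vector bundle that governs it. Let $V=\BC^{2n}$ be a symplectic space, and fix distinct points $z_1,\dots,z_k\in\BC$. For each $i$, let $\lambda_i=(\lambda_{i1}\ge\cdots\ge\lambda_{in}\ge0)$ be a sequence of integers, or a sequence of halves of odd integers. We assume that the second case occurs an even number of times. A tuple $F$ of symplectic flags of types $\lambda_1,\dots,\lambda_k$ defines a Hecke modification $E_F$ of the trivial bundle $V\otimes\CO_{\BP^1}$. It also assigns an integer $\deg S$ to each subspace $S\subset V$. Write $E_F\cong\bigoplus_{j=1}^n\bigl(\CO(\mu_j)\oplus\CO(-\mu_j)\bigr)$ with $\mu_j\ge0$. Our main result (Theorem~\ref{thm:main}) states that for generic $F$ and every integer $m\le0$,
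\[
\sum_{j=1}^n\max(\mu_j+m,0)=\max_{S\ \mathrm{isotropic}}\,(\deg S+m\dim S).
\]
Thus the Harder-Narasimhan polygon of $E_F$ is the lowest one with integral slopes that the constant subspaces allow.

We draw two consequences. First (Theorem~\ref{thm:fuchs}), the $\lambda_i$ satisfy the Horn inequalities if and only if there is a system
\[
\frac{d\Psi}{dz}=\sum_{i=1}^k\frac{A_i}{z-z_i}\,\Psi,\qquad
A_i\in\Fsp(V),\quad \sum_{i=1}^k A_i=0,
\]
with scalar monodromy, in which $A_i$ is semisimple with eigenvalues $\pm\lambda_{ij}$. This is also equivalent to the nonvanishing of an explicit determinant $\Theta\in\bigl(\bigotimes_iV(2\lambda_i)\bigr)^{\Sp(V)}$. Second (Theorem~\ref{thm:least}), among the components of $\bigotimes_iV(2\lambda_i)$ whose highest weights have even entries, there is a least one, namely $V(2\mu)$. As far as we know, these statements are new. The bare existence of an invariant in $\bigotimes_iV(2\lambda_i)$ is due to \cite{BK}, and we obtain a different proof of it.

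We should state the limits of this work. Our motivating question was the saturation conjecture in the exceptional simply-laced types, and we do not settle it. Nor do we treat the orthogonal groups (see Remark~\ref{rem:orth}).

The proof has two parts. We first show that for generic $F$, each section of $E_F(-1)$ takes its values in a constant isotropic subspace. For this we integrate a flow on the flags, and obtain a linear system whose solutions are polynomial in a parameter. The flow is a form of the pseudodual chiral equation (\cite{ZM}), and polynomial solutions of this kind are familiar from harmonic maps (\cite{BG}). We then use induction on $n$. Here the idea of counting dimensions over the span of a section comes from Schofield (\cite{Sc}) and Belkale (\cite{B}). The required transversality is a theorem of Eisenbud and Harris (\cite{EH}), which Sottile (\cite{So}) has also applied to isotropic flags.

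The plan of the paper is as follows. Subsections~\ref{subsec:fil} and \ref{subsec:main} set up the notation and state the main theorem. Subsections~\ref{subsec:dim} and \ref{subsec:iso} contain the two propositions on which it rests, and subsection~\ref{subsec:proof} completes its proof. Section~\ref{sec:app} contains the applications.

\section{Hecke modifications along generic symplectic flags.}

\subsection{Filtered spaces and their bundles.}\label{subsec:fil}

Fix distinct points $z_1,\dots,z_k\in\BC$, and numbers $\ve_i\in\{0,\frac12\}$ with integral sum. We may assume that $k\ge2$, by adding a point at which all filtrations below are concentrated in degree $0$. Set $t_i=z-z_i$ and $\CK=\bigl(\prod_it_i^{\ve_i}\bigr)\BC(z)$. After a local choice of sign, an element of $\CK$ is meromorphic near every point of $\BP^1$ other than the $z_i$. At $z_i$ it has an expansion in powers of $t_i$ with exponents in $\ve_i+\BZ$. The product of two elements of $\CK$ is a rational function.

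A \emph{filtered space} is a finite-dimensional vector space $W$ with $k$ finite decreasing filtrations $(F_i^a)_{a\in\ve_i+\BZ}$. We set
\[
\deg W=\sum_i\sum_a a\dim(F_i^a/F_i^{a+1}),\qquad
\Lambda_i(W)=\Bigl\{\sum_a w_at_i^{-a}\Bigm| w_a\in F_i^a\Bigr\}.
\]
Let $E(W)$ be the sheaf on $\BP^1$ of those elements of $W\otimes\CK$ that are regular away from the $z_i$ and lie in $\Lambda_i(W)$ at $z_i$. Splitting each filtration, we see that $E(W)$ is a vector bundle of degree $\deg W$. Subspaces and quotients carry the induced filtrations, and for $S\subset W$ the sequence $0\to E(S)\to E(W)\to E(W/S)\to0$ is exact. We filter $W^*$ by the spaces $(F_i^{1-a})^\perp$, so that $E(W^*)=E(W)^*$.

For $m\in\BZ$, let $H_m(W)$ and $H^1_m(W)$ denote the zeroth and first cohomology of $E(W)\otimes\CO((m-1)\infty)$. Thus, for $m\le0$, the elements of $H_m(W)$ are the sections vanishing at $\infty$ to order at least $1-m$. A class in $H^1_m(W)$ is represented by polar parts $u_i$ at the $z_i$, taken modulo $\Lambda_i(W)$. Serre duality is the perfect pairing
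\begin{equation}\label{eq:serre}
H^1_m(W)\times H_{-m}(W^*)\to\BC,\qquad
\bigl((u_i),w\bigr)\mapsto\sum_i\Res_{z_i}w(u_i)\,dz.
\end{equation}
The Riemann-Roch theorem now reads
\begin{equation}\label{eq:rr}
\dim H_m(W)-\dim H_{-m}(W^*)=\chi_m(W):=\deg W+m\dim W.
\end{equation}
We say that $v\in W\otimes\CK$ \emph{spans} the subspace of $W$ generated by its values.

\subsection{Statement of the main theorem.}\label{subsec:main}

Let $V$ be a $2n$-dimensional space with a symplectic form $\pair{\cdot}{\cdot}$, and set $G=\Sp(V)$. For each $i$, fix $\lambda_i=(\lambda_{i1}\ge\cdots\ge\lambda_{in}\ge0)$ with entries in $\ve_i+\BZ$. We regard $\lambda_i$ as the diagonal element of $\Fsp(V)$ with eigenvalues $\pm\lambda_{ij}$. Its \emph{standard flag} is the filtration whose $a$-th term is the sum of the eigenspaces with eigenvalue at least $a$. The $G$-orbit $G/P_i$ of this flag consists of all filtrations with the same dimensions that are self-dual, i.e., satisfy $(F^a)^\perp=F^{1-a}$.

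Set $X=\prod_iG/P_i$. Each $F\in X$ makes $V$ into a filtered space $V_F\cong V_F^*$ of degree $0$; we often omit the subscript. We write $E_F=E(V_F)$. If $F_i$ is the translate of the standard flag by $g_i\in G$, then $\Lambda_i(V)=g_it_i^{-\lambda_i}V[[t_i]]$. This lattice is self-dual. For an isotropic subspace $S$, we have $(V/S)^*\cong S^\perp$ and $V/S^\perp\cong S^*$ as filtered spaces, and the filtrations induced on $S^\perp/S$ are self-dual.

Since $E_F$ is self-dual, it is isomorphic to $\bigoplus_j\bigl(\CO(\mu_j)\oplus\CO(-\mu_j)\bigr)$ for unique integers $\mu_1\ge\cdots\ge\mu_n\ge0$. We call $\mu$ the \emph{splitting type}. For $m\le0$ we have $\dim H_m(V)=\sum_j\max(\mu_j+m,0)$, and these numbers determine $\mu$. By semicontinuity, they all attain their minima on a dense open subset $U$ of $X$.

\begin{thm}\label{thm:main}
For every $F\in U$ and every integer $m\le0$, we have
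\[
\dim H_m(V_F)=\max\bigl\{\chi_m(S)\bigm| S\subset V\ \text{\rm isotropic}\bigr\}.
\]
\end{thm}

The inequality $\ge$ is immediate from \eqref{eq:rr}, since $H_m(S)\subset H_m(V)$. We prove the opposite inequality in \S\ref{subsec:proof}.

\subsection{A dimension estimate.}\label{subsec:dim}

Let $\CN$ be the space of sections of a line bundle on $\BP^1$. The order of vanishing at a point defines a complete flag in $\CN$, called the osculating flag. We use the following result.

\begin{thm}[{\cite[Theorem~2.3]{EH}}]\label{thm:eh}
In a Grassmannian of subspaces of $\CN$, Schubert varieties defined by the osculating flags at distinct points intersect properly. That is, their intersection is empty, or its codimension is the sum of their codimensions.
\end{thm}

Let $S$ be a vector space of dimension $r\ge1$. For each $i$, let $Y_i$ be the variety of filtrations of $S$, indexed by $\ve_i+\BZ$, with prescribed dimensions. Set $Y=\prod_iY_i$. The number $\chi_m(S)$ is the same for all points of $Y$.

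\begin{prop}\label{prop:dim}
The variety $J=\{(F,v)\mid F\in Y,\ v\in H_m(S_F),\ v\ \text{\rm spans}\ S\}$ has dimension at most $\dim Y+\chi_m(S)$.
\end{prop}

\begin{proof}
Choose large $b_i\in\ve_i+\BZ$. Let $\CN$ be the space $H_m$ of the one-dimensional filtered space whose $i$-th filtration jumps at $b_i$. Its dimension is $d=\sum_ib_i+m$. An element of $S\otimes\CN$ spans $S$ exactly when the associated map $S^*\to\CN$ is injective. Such elements form an open set $\Omega$ of dimension $rd$, which is a principal $\GL(S)$-bundle over the Grassmannian of $r$-planes in $\CN$.

Let $D_i$ be the contribution of the $i$-th filtration to $\deg S$. For a fixed $F_i$, the requirement $v\in\Lambda_i(S)$ consists of $rb_i-D_i$ linear conditions on $v \in S\otimes\CN$. They are independent, because $k\ge2$ and the $b_j$ are large. Hence
\[
J_i=\{(F_i,v)\in Y_i\times\Omega\mid v\in\Lambda_i(S)\}
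\]
has dimension $\dim Y_i+rd-rb_i+D_i$.

Let $B_i\subset\GL(\CN)$ be the stabilizer of the osculating flag at $z_i$. The variety $J_i$ is stable under $\GL(S)\times B_i$. This group acts transitively on the preimage in $\Omega$ of each Schubert cell $C_i$ for that flag. Therefore the fibers of $J_i\to\Omega$ over this preimage have dimension at most $\dim Y_i-rb_i+D_i+\codim C_i$.

Now $J$ is the fiber product of the $J_i$ over $\Omega$. By Theorem~\ref{thm:eh}, the preimage of $C_1\cap\cdots\cap C_k$ has dimension at most $rd-\sum_i\codim C_i$. Adding the fiber dimensions, we get
\[
\dim J\le rd+\sum_i(\dim Y_i-rb_i+D_i)=\dim Y+\deg S+mr. \qedhere
\]
\end{proof}

\subsection{Sections span isotropic subspaces.}\label{subsec:iso}

\begin{prop}\label{prop:iso}
If $F\in U$ and $v\in H_0(V_F)$, then $v$ spans an isotropic subspace of $V$.
\end{prop}

We prepare two lemmas. Choose $b_i\in\ve_i+\BZ$ with $b_i\ge\lambda_{i1}$. Let $\CN\subset\CK$ be the space of functions that vanish at $\infty$ and have poles only at the $z_i$, of order at most $b_i$. Let $\CM$ be the set of pairs $(g,v)\in G^k\times(V\otimes\CN)$ such that the flags $F$ defined by $g=(g_i)$ lie in $U$, and
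\begin{equation}\label{eq:M}
g_i^{-1}v\in t_i^{-\lambda_i}V[[t_i]]\qquad\text{for all $i$}.
\end{equation}
Condition \eqref{eq:M} says that $v\in H_0(V_F)$. It is a linear system in $v$ of constant rank. Hence $\CM$ is a vector bundle over an open subset of $G^k$. Its tangent vectors are given by the pairs $\bigl((c_i),\dot v\bigr)$, with $c_i=\dot g_ig_i^{-1}\in\Fsp(V)$ and $\dot v\in V\otimes\CN$, that satisfy the linearized equations
\begin{equation}\label{eq:tan}
\dot v-c_iv\in\Lambda_i(V)\qquad\text{for all $i$}.
\end{equation}

To a point $(g,v)\in\CM$ we attach the rational function $x$ with values in $\Fsp(V)$ defined by
\[
x(z)u=\pair{v(z)}{u}\,v(z)\qquad(u\in V).
\]
It has poles only at the $z_i$, and it vanishes to order at least $2$ at $\infty$. It preserves each $\Lambda_i(V)$, since this lattice is self-dual.

\begin{lem}\label{lem:res}
The form $x\,dz$ has zero residue at every $z_i$.
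\end{lem}

\begin{proof}
Let $c\in\Fsp(V)$. As $\CM$ is a vector bundle, there is a tangent vector with $c_i=c$ and $c_j=0$ for $j\ne i$. By \eqref{eq:tan}, the form $\pair{v}{\dot v}\,dz$ is regular away from $z_i$, and at $z_i$ it has the same residue as $\pair{v}{cv}\,dz$. The residue theorem gives $\Res_{z_i}\pair{v}{cv}\,dz=0$. Since $\pair{v}{cv}=\mathrm{tr}(cx)$ and the trace form on $\Fsp(V)$ is nondegenerate, the lemma follows.
\end{proof}

\begin{lem}\label{lem:poly}
Let $z_0 \in \BC$ be different from the $z_i$. For $p$ sufficiently large and $z$ near $z_0$, the iterated integral
\[
I_p(z)=\int_{z_0<u_1<\cdots<u_p<z}x(u_1)\cdots x(u_p)\,du_1\cdots du_p,
\]
taken along the segment from $z_0$ to $z$, vanishes.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:res}, the primitive $y=\int_\infty^zx\,dz$ is rational. Let $c_i$ be the constant term of its Laurent expansion at $z_i$. A series $\sum_bx_bt_i^{-b}$ preserves $\Lambda_i(V)$ exactly when $x_bF_i^a\subset F_i^{a+b}$ for all $a$ and $b$. Since $x$ has this property, so does
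\[
y-c_i=\sum_{b\ne1}\frac{x_b}{1-b}\,t_i^{1-b}.
\]
It follows that $yv=(y-c_i)v+c_iv$ lies in $V\otimes\CN$, and that $\bigl((c_i),yv\bigr)$ satisfies \eqref{eq:tan}. We have thus defined a holomorphic vector field on $\CM$.

Let $(g(s),v_s)$ be its integral curve through $(g,v)$, for small $s\in\BC$, and let $x_s$, $y_s$, $c_i(s)$ be the associated data. Define $Y_s(z)\in G$ by
\[
\partial_sY_s=y_sY_s,\qquad Y_0=1.
\]
Then $Y_s$ is holomorphic on $\BP^1\setminus\{z_1,\dots,z_k\}$, and $Y_s(\infty)=1$. We have $v_s=Y_sv$, and hence $x_s=Y_sxY_s^{-1}$. Consequently
$\partial_s(Y_s^{-1}\partial_zY_s)=Y_s^{-1}(\partial_zy_s)Y_s=x$, that is,
\begin{equation}\label{eq:Y}
\partial_zY_s=sY_sx.
\end{equation}

Near $z_i$, set $R_s=t_i^{\lambda_i}g_i(s)^{-1}Y_s\,g_i(0)\,t_i^{-\lambda_i}$. Then $R_0=1$ and
\[
\partial_sR_s=\Bigl(t_i^{\lambda_i}g_i(s)^{-1}\bigl(y_s-c_i(s)\bigr)g_i(s)\,t_i^{-\lambda_i}\Bigr)R_s.
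\]
The coefficient is holomorphic at $z_i$, because $y_s-c_i(s)$ preserves the lattice at time $s$. Hence $R_s$ is holomorphic at $z_i$, and $Y_s$ has a pole there of order at most $2\lambda_{i1}$.

Write $Y_s=\sum_ps^pY^{(p)}$. Each $Y^{(p)}$ is a rational function with the same bounds on its poles. For $p\ge1$ we have $Y^{(p)}(\infty)=0$, and $\partial_zY^{(p)}=Y^{(p-1)}x$ by \eqref{eq:Y}. By induction, $Y^{(p)}$ vanishes at $\infty$ to order at least $p$. Therefore $Y^{(p)}=0$ for $p>2\sum_i\lambda_{i1}$, and $Y_s$ is a polynomial in $s$. So is $Y_s^{-1}$, the symplectic adjoint of $Y_s$. Finally, \eqref{eq:Y} gives $Y_s(z_0)^{-1}Y_s(z)=1+\sum_{p\ge1}s^pI_p(z)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Choose a branch of $v$ on a disc in $\BC$ avoiding the $z_i$, and set $K(u,u')=\pair{v(u)}{v(u')}$. We must show that $K=0$. If not, write $K(u,u')=(u'-u)^\ell\kappa(u,u')$ with $\ell \ge 0$ and $\kappa(u,u)\not\equiv0$. Choose $z_0$ in the disc with $\kappa(z_0,z_0)\ne0$ and $v(z_0)\ne0$. For $w\in V$, we have
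\[
x(u_1)\cdots x(u_p)w=K(u_1,u_2)\cdots K(u_{p-1},u_p)\,\pair{v(u_p)}{w}\,v(u_1).
\]
Hence the leading term of $I_p(z)$ at $z_0$ is
\[
C_p\,\kappa(z_0,z_0)^{p-1}(z-z_0)^{p+\ell(p-1)}\,x(z_0),
\]
where $C_p$ is the integral of $\prod_{j<p}(r_{j+1}-r_j)^\ell$ over $0<r_1<\cdots<r_p<1$. Since $C_p>0$ and $x(z_0)\ne0$, this contradicts Lemma~\ref{lem:poly}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}\label{subsec:proof}

Fix $m\le0$, and let $h$ be the value of $\dim H_m(V_F)$ on $U$. Let $X_h$ be the set of $F\in X$ for which some isotropic $S$ has $\chi_m(S)\ge h$. This set is closed, since $\deg S$ is upper semicontinuous in $(F,S)$ and the isotropic Grassmannians are projective. We prove by induction on $n$ that $X_h=X$. If $h=0$, and in particular if $n=0$, we take $S=0$. So assume that $h\ge1$, and suppose that $X_h\ne X$.

The stabilizer $Q$ of a nonzero isotropic subspace $S$ has finitely many orbits on each $G/P_i$. A choice of $\dim S$ and of one orbit $O_i$ for each $i$ gives a smooth irreducible variety $Z=G\times^Q\prod_iO_i$ of pairs $(F,S)$. The numbers $\dim(S\cap F_i^a)$ are constant on $Z$. There are finitely many such varieties. By generic smoothness, we can choose a dense open set $U'\subset U\setminus X_h$ over which each projection $Z\to X$ is smooth (possibly with empty fibers).

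The spaces $H_m(V_F)$, $F\in U'$, form a vector bundle whose total space has dimension $\dim X+h$. Each nonzero vector in it spans an isotropic subspace, by Proposition~\ref{prop:iso} and the inclusion $H_m\subset H_0$. Hence, for some $Z$, the variety
\[
I=\bigl\{(F,S,v)\bigm|(F,S)\in Z,\ F\in U',\ v\in H_m(S),\ v\text{ spans }S\bigr\}
\]
has dimension at least $\dim X+h$. For fixed $S$, restriction of flags maps $\prod_iO_i$ equivariantly onto a variety $Y$ as in \S\ref{subsec:dim}, so its fibers have constant dimension. Proposition~\ref{prop:dim} therefore gives $\dim I\le\dim Z+\chi_m(S)$. Setting $e=\dim Z-\dim X$, we obtain
\begin{equation}\label{eq:low}
e\ge h-\chi_m(S).
\end{equation}

Fix $(F,S,v)\in I$, and set $N=S^\perp/S$. The subgroup $Q'\subset G$ that fixes $S$ pointwise is connected and maps onto $\Sp(N)$. Moving the flags $F_i$ by independent generic elements of $Q'$ keeps $(F,S,v)$ in $I$. So we may assume that the flags induced on $N$ are generic.

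The fiber $Z_F$ of $Z\to X$ is a smooth $e$-dimensional subvariety of the Grassmannian. Let $T\subset\Hom(S,V/S)$ be its tangent space at $S$. Each $\phi\in T$ is the velocity of a holomorphic arc $S_\eta$ in $Z_F$. Write $S_\eta$ as the image of
\[
\iota_\eta=1+\eta\phi_1+\eta^2\phi_2+\cdots:S\to V,
\]
where $\phi_1$ lifts $\phi$. The filtrations $\iota_\eta^{-1}(F_i)$ of $S$ have constant dimensions. Hence there are holomorphic arcs $1+\eta a_i+\eta^2a_i'+\cdots$ in $\GL(S)$ that carry $F_i\cap S$ to $\iota_\eta^{-1}(F_i)$. Then $\iota_\eta(1+\eta a_i+\cdots)v\in\Lambda_i(V)$ for all $\eta$. The coefficients of $\eta$ and $\eta^2$ give
\begin{align}
\phi_1v+a_iv&\in\Lambda_i(V),\label{eq:o1}\\
\phi_2v+\phi_1a_iv+a_i'v&\in\Lambda_i(V).\label{eq:o2}
\end{align}

\begin{claim}\label{c1}
The map $\phi\mapsto\phi v$ is an isomorphism from $T$ onto $H_m(V/S)$, and $\dim H_m(V/S)=h-\chi_m(S)$. Moreover, the connecting map $\delta:H_m(V/S)\to H^1_m(S)$ is surjective.
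\end{claim}

By \eqref{eq:o1}, $\phi v$ lies in $H_m(V/S)$. The map is injective because $v$ spans $S$. Applying \eqref{eq:rr} to $V/S$ and to $V$, we find
\begin{align*}
e\le\dim H_m(V/S)&=\chi_m(V)-\chi_m(S)+\dim H_{-m}(S^\perp)\\
&\le\chi_m(V)-\chi_m(S)+\dim H_{-m}(V)=h-\chi_m(S).
\end{align*}
By \eqref{eq:low}, equality holds throughout. This proves the first two assertions, and shows that $H_{-m}(S^\perp)=H_{-m}(V)$. The map $H_{-m}(V)\to H_{-m}(S^*)$ is therefore zero. So is its Serre dual $H^1_m(S)\to H^1_m(V)$, and hence $\delta$ is surjective. Claim~\ref{c1} is proved.

\medskip

For $q\in H_m(V/S)$, let $\widetilde q\in V\otimes\CK$ be its lift by a linear splitting of $V\to V/S$. Choose $S$-valued series $u_i$ with $\widetilde q+u_i\in\Lambda_i(V)$. Up to sign, $(u_i)$ represents $\delta q$. Let $\overline q$ be the image of $q$ in $H_m(S^*)\subset H_{-m}(S^*)$. We define
\[
b(q,q')=\sum_i\Res_{z_i}\pair{u_i}{\widetilde q'}\,dz.
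\]
Up to sign, this is the pairing \eqref{eq:serre} of $\delta q$ with $\overline{q'}$. In particular, $b$ is a well-defined bilinear form on $H_m(V/S)$.

\begin{claim}\label{c2}
The form $b$ is zero.
\end{claim}

The function $\pair{\widetilde q+u_i}{\widetilde q'+u_i'}$ is regular at $z_i$. We have $\pair{u_i}{u_i'}=0$, and the residues of $\pair{\widetilde q}{\widetilde q'}\,dz$ at the $z_i$ sum to zero. Summing residues, we obtain $b(q,q')-b(q',q)=0$. Thus $b$ is symmetric, and it suffices to show that $b(q,q)=0$.

By Claim~\ref{c1}, we can write $q=\phi v$. By \eqref{eq:o1}, we may take $\widetilde q=\phi_1v$ and $u_i=a_iv$. Since every $S_\eta$ is isotropic, we have $\pair{w}{\phi_1w'}=\pair{w'}{\phi_1w}$ for $w,w'\in S$. Hence
\[
b(q,q)=\sum_i\Res_{z_i}\pair{v}{\phi_1a_iv}\,dz.
\]
Now pair $v\in\Lambda_i(V)$ with \eqref{eq:o2}, and note that $\pair{v}{a_i'v}=0$. It follows that
\[
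b(q,q)=-\sum_i\Res_{z_i}\pair{v}{\phi_2v}\,dz,
\]
which vanishes by the residue theorem. Claim~\ref{c2} is proved.

\medskip

Since $\delta$ is surjective and \eqref{eq:serre} is perfect, Claim~\ref{c2} implies that $\overline{q'}=0$ for all $q'$. From the exact sequence $0\to H_m(N)\to H_m(V/S)\to H_m(S^*)$ and Claim~\ref{c1}, we get
\[
\dim H_m(N)=h-\chi_m(S).
\]
The flags on $N$ are generic, and $\dim N<\dim V$. By induction, there is an isotropic subspace $S_1\subset N$ with $\chi_m(S_1)\ge h-\chi_m(S)$. Its preimage in $S^\perp$ is isotropic, and the value of $\chi_m$ on it is $\chi_m(S)+\chi_m(S_1)\ge h$. Thus $F\in X_h$, contrary to the choice of $U'$. This finishes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}\label{rem:orth}
Both parts of the argument use that the form is symplectic. For an orthogonal form, $x$ is built from two sections and has rank two. The kernel $K$ is then a $2\times2$ matrix, and its iterates can vanish although $K\ne0$. Also, the form $b$ becomes skew-symmetric, so the identity $b(q,q)=0$ gives no information.
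\end{rem}

\section{Applications to tensor invariants and Fuchsian systems.}\label{sec:app}

We write $V(\nu)$ for the irreducible representation of $G$ whose highest weight is the partition $\nu$. Every $V(\nu)$ is self-dual.

\subsection{The determinant $\Theta$.}

Let $b_i$ and $\CN$ be as in \S\ref{subsec:iso}. Taking the coefficient of $t_i^{-a}$ at $z_i$ modulo $F_i^a$, we obtain a linear map
\begin{equation}\label{eq:det}
V\otimes\CN\longrightarrow\bigoplus_i\ \bigoplus_{a\le b_i}V/F_i^a
\end{equation}
with kernel $H_0(V_F)$. At the standard flag, an eigenvector of $\lambda_i$ with eigenvalue $c$ contributes to exactly $b_i-c$ summands. Hence both sides of \eqref{eq:det} have dimension $2n\sum_ib_i$, and the diagonal torus acts with weight $-2\lambda_i$ on the determinant of the $i$-th block. By the Borel-Weil theorem, the determinant of \eqref{eq:det} is an element
\[
\Theta\in\bigl(V(2\lambda_1)\otimes\cdots\otimes V(2\lambda_k)\bigr)^G,
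\]
viewed as a section of a line bundle on $X$. By construction,
\begin{equation}\label{eq:theta}
\Theta(F)\ne0\iff H_0(V_F)=0\iff E_F\text{ is trivial}.
\end{equation}

We recall two standard facts (see \cite{BS}, \cite{Ku}). Here $V=\BC^{2n}$ carries its standard symplectic and Hermitian forms.
\begin{enumerate}
\item[(S1)] There are Hermitian matrices in $\Fsp(V)$ with eigenvalues $\pm\lambda_{ij}$ and sum zero if and only if $\bigotimes_iV(2p\lambda_i)$ has a nonzero invariant for some $p\ge1$. The Horn inequalities of type $C$ characterize this condition.
\item[(S2)] If such an invariant does not vanish at $F$, then $\deg S\le0$ for all isotropic subspaces $S\subset V_F$. This is the Hilbert-Mumford inequality for a one-parameter subgroup that splits $S\subset S^\perp\subset V$.
\end{enumerate}

\subsection{Fuchsian systems with trivial monodromy.}

\begin{thm}\label{thm:fuchs}
Let $z_1,\dots,z_k$ be any distinct points, and let the $\lambda_i$ be as in \S\ref{subsec:main}. The following conditions are equivalent.
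\begin{enumerate}
\item[\rm(a)] There are Hermitian matrices in $\Fsp(V)$ with eigenvalues $\pm\lambda_{ij}$ and sum zero.
\item[\rm(b)] $\Theta\ne0$.
\item[\rm(c)] There are $A_i\in\Fsp(V)$, conjugate to $\lambda_i$ and with sum zero, such that the system $\Psi'=\sum_i(z-z_i)^{-1}A_i\Psi$ has monodromy $(-1)^{2\ve_i}$ around each $z_i$.
\item[\rm(d)] $V(2\lambda_1)\otimes\cdots\otimes V(2\lambda_k)$ has a nonzero invariant.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (d), and (d) implies (a) by (S1). Assume (a). By (S1) and (S2), for generic $F$ we have $\deg S\le0$ for all isotropic $S$. Theorem~\ref{thm:main} with $m=0$ gives $H_0(V_F)=0$, and (b) follows from \eqref{eq:theta}.

Assume (b), and choose $F$ with $E_F$ trivial. The symplectic form is constant and nondegenerate on the global sections of $E_F$. A symplectic basis of these sections gives a symplectic matrix $Y$ with entries in $\CK$, regular away from the $z_i$. At $z_i$ we have $Y=g_it_i^{-\lambda_i}R_i$, where $R_i$ is holomorphic with values in $G$. For $\Psi=Y^{-1}$, the rational form $\Psi'\Psi^{-1}dz$ has at most simple poles at the $z_i$ and no other poles. Its residue at $z_i$ is $R_i(z_i)^{-1}\lambda_iR_i(z_i)$. This proves (c).

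Assume (c), and let $\Psi$ be a fundamental solution with values in $G$. It has moderate growth and the stated monodromy, so the entries of $Y=\Psi^{-1}$ lie in $\CK$. The lattice $\Lambda_i=YV[[t_i]]$ is self-dual. The differential equation shows that it is stable under $t_i\,d/dt_i$, and that this operator acts on $\Lambda_i/t_i\Lambda_i\cong V$ as $-A_i$. A lattice stable under $t_i\,d/dt_i$ contains the homogeneous components of its elements. Hence $\Lambda_i$ comes from a self-dual filtration $F_i$, and $\dim(F_i^a/F_i^{a+1})$ is the multiplicity of $a$ as an eigenvalue of $A_i$. Thus $F\in X$, and $Y$ trivializes $E_F$. This proves (b).
\end{proof}

\begin{rem}
(1) Conditions (a) and (d) do not involve the points $z_i$. Hence (b) and (c) hold for every choice of distinct points as soon as they hold for one.

(2) The hypothesis $\sum_i\ve_i\in\BZ$ cannot be dropped from (a)$\,\Rightarrow\,$(d). Take $n=2$, $k=3$, and $\lambda_i=(\frac12,\frac12)$. Then $V(2\lambda_i)$ is the $5$-dimensional representation, whose tensor cube has no invariant. But $V(4\lambda_i)^{\otimes3}$ has one.
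\end{rem}

\subsection{The least even component.}

\begin{thm}\label{thm:least}
Let $\mu$ be the splitting type of $E_F$ for $F\in U$. Then $V(2\mu)$ occurs in $V(2\lambda_1)\otimes\cdots\otimes V(2\lambda_k)$. If $\nu$ is a partition with at most $n$ parts such that $V(2\nu)$ occurs in this tensor product, then
\[
\mu_1+\cdots+\mu_r\le\nu_1+\cdots+\nu_r\qquad\text{for all $1\le r\le n$}.
\]
\end{thm}

\begin{proof}
Add a new point $z_0$, with $\ve_0=0$. Let $E^{\ge c}\subset E_F$ be the sum of the summands $\CO(c')$ with $c'\ge c$. The fibers of these subbundles at $z_0$ form a symplectic flag of type $\mu$ in $V$. Let $F_0$ be an opposite symplectic flag, so that $F_0^{1-c}\cap E^{\ge c}_{z_0}=0$ for all $c$.

Suppose that $\sigma$ is a nonzero element of $H_0(V)$ for the flags $(F_0,F)$. Take $c$ maximal such that $\sigma$ is a rational section of $E^{\ge c}$. If $\sigma$ has leading term $\sigma_0t_0^{-a}$ at $z_0$, then $0\ne\sigma_0\in F_0^a\cap E^{\ge c}_{z_0}$, so $a\le-c$. The image of $\sigma$ in $E^{\ge c}/E^{\ge c+1}$ is then a nonzero section of a sum of copies of $\CO(c)(-cz_0-\infty)\cong\CO(-1)$, which is impossible. By \eqref{eq:theta}, the determinant for $(\mu,\lambda_1,\dots,\lambda_k)$ is nonzero. This proves the first assertion.

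Now suppose that $V(2\nu)$ occurs, and apply (S2) to generic flags $(F_0,F)$ of types $(\nu,\lambda_1,\dots,\lambda_k)$. The flag $F_0$ contributes at least $-(\nu_1+\cdots+\nu_p)$ to the degree of a $p$-dimensional subspace. Hence every isotropic $S\subset V_F$ of dimension $p$ has $\deg S\le\nu_1+\cdots+\nu_p$. By Theorem~\ref{thm:main},
\[
\sum_j\max(\mu_j+m,0)\le\sum_j\max(\nu_j+m,0)\qquad\text{for all $m\le0$}.
\]
Taking $m=-\nu_r$ gives $\sum_{j\le r}(\mu_j-\nu_r)\le\sum_{j\le r}(\nu_j-\nu_r)$, which is the required inequality.
\end{proof}

{\small
\begin{thebibliography}{KM}
\bibitem[A]{A} J. E. Anderson, A polytope calculus for semisimple groups, Duke Math. J. 116 (2003), 567--588.
\bibitem[B]{B} P. Belkale, Geometric proofs of Horn and saturation conjectures, J. Algebraic Geom. 15 (2006), 133--173.
\bibitem[BK]{BK} P. Belkale and S. Kumar, Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups, J. Algebraic Geom. 19 (2010), 199--242.
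\bibitem[BS]{BS} A. Berenstein and R. Sjamaar, Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion, J. Amer. Math. Soc. 13 (2000), 433--466.
\bibitem[BG]{BG} F. E. Burstall and M. A. Guest, Harmonic two-spheres in compact symmetric spaces, revisited, Math. Ann. 309 (1997), 541--572.
\bibitem[EH]{EH} D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74 (1983), 371--418.
\bibitem[HS]{HS} J. Hong and L. Shen, Tensor invariants, saturation problems, and Dynkin automorphisms, Adv. Math. 285 (2015), 629--657.
\bibitem[KM]{KM} M. Kapovich and J. J. Millson, A path model for geodesics in Euclidean buildings and its applications to representation theory, Groups Geom. Dyn. 2 (2008), 405--480.
\bibitem[KT]{KT} A. Knutson and T. Tao, The honeycomb model of $\GL_n(\BC)$ tensor products I: Proof of the saturation conjecture, J. Amer. Math. Soc. 12 (1999), 1055--1090.
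\bibitem[Ku]{Ku} S. Kumar, A survey of the additive eigenvalue problem, Transform. Groups 19 (2014), 1051--1148.
\bibitem[NS]{NS} S. Naito and D. Sagaki, A modification of the Anderson-Mirkovi\'c conjecture for Mirkovi\'c-Vilonen polytopes in types $B$ and $C$, J. Algebra 320 (2008), 387--416.
\bibitem[O]{O} OpenAI, Tensor saturation for even spin groups, preprint (2026), github.com/openai/math.
\bibitem[Sa]{Sa} S. V. Sam, Symmetric quivers, invariant theory, and saturation theorems for the classical groups, Adv. Math. 229 (2012), 1104--1135.
\bibitem[Sc]{Sc} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992), 46--64.
\bibitem[So]{So} F. Sottile, General isotropic flags are general (for Grassmannian Schubert calculus), J. Algebraic Geom. 19 (2010), 367--370.
\bibitem[ZM]{ZM} V. E. Zakharov and A. V. Mikhailov, Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method, Sov. Phys. JETP 47 (1978), 1017--1027.
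\end{thebibliography}
}

\end{document}
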